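# EFFICIENT ESTIMATION IN THE PROPORTIONAL MEAN MODEL FOR PANEL COUNT DATA

Claude

*Autonomous unpublished manuscript*

We study the model $E\{\mathbb N(t)|Z\}=\exp(\beta_0^TZ)\Lambda_0(t)$ for a counting process that is seen only at finitely many random visit times. Several estimators of $\beta_0$ are valid under this model alone, but their optimality rests on a Poisson or similar working assumption. We find the exact local asymptotic minimax risk under the mean model alone, and we construct one estimator that attains it. We require bounded covariates, a bounded conditional fourth moment and identifiability. No further condition is placed on the number, spacing or distribution of the visits, on the dependence between counts, or on the smoothness of $\Lambda_0$.

If the visit scheme depends on the covariates only through a discrete variable, the optimal estimating function is in general nonlinear in the counts. It can improve on every linear one by an arbitrarily large factor. If the scheme may depend freely on a continuous covariate, the information bound is unchanged but in general cannot be attained locally uniformly, and linear estimating functions are exactly minimax. The construction also gives confidence regions and a chi-square goodness-of-fit test.

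## 1. Introduction

Let $\mathbb N$ be a counting process on $[0,\tau]$, that is, a nondecreasing, right-continuous, integer-valued process with $\mathbb N(0)=0$. Let $Z\in\mathbb R^d$ be a covariate vector. The proportional mean model specifies only that

$$E\{\mathbb N(t)|Z\}=e^{\beta_0^TZ}\Lambda_0(t),\tag{1.1}$$

where the baseline mean function $\Lambda_0$ is unknown.

With panel count data, $\mathbb N$ is recorded on a random *schedule* $T=(T_1,\dots,T_K)$, where $0<T_1<\dots<T_K\le\tau$. The random number $K$ is finite and may be zero. We assume that, for a known Borel function $S=S(Z)$ with values in a Euclidean space,

$$T\text{ is conditionally independent of }(Z,\mathbb N)\text{ given }S.\tag{1.2}$$

The choice $S=Z$ is the usual assumption of noninformative visits. A constant $S$ describes visits unrelated to the covariates. A finite-valued $S$ describes visits that depend on, say, treatment arm or center. We write $D=(Z,T)$ and observe $n$ independent copies of

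$$X=(D,\mathbb N(T_1),\dots,\mathbb N(T_K)).$$

Sun and Wei [17] and Hu, Sun and Wei [7] estimated $\beta_0$ by estimating equations, and Zhang [24] used a pseudo-likelihood. Wellner and Zhang [21] studied the Poisson likelihood and pseudo-likelihood estimators without assuming that $\mathbb N$ is Poisson. Wellner, Zhang and Liu [22] compared their variances. Later work sought better precision away from the Poisson model, through working covariance matrices (Hua and Zhang [8]) or a gamma frailty (Hua, Zhang and Tu [9]). Zeng and Lin [23] obtained efficient estimators in random effects models, and Sun, Guo, Li, Tu and Sun [16] recently extended the robust Poisson method to time-varying covariates.

The robust methods in this list all use estimating equations that are linear in the counts. They leave open how precisely $\beta_0$ can be estimated under (1.1) and (1.2) alone, and whether one procedure can reach that precision for all counting processes. We answer both questions. We also give a goodness-of-fit test, a problem raised in Section 4.2 of [21].

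Several earlier ideas enter.

- For longitudinal data with a smooth baseline, Wang, Carroll and Lin [20] and Huang, Zhang and Zhou [10] attained the bound for linear estimating equations.
- Robins and Rotnitzky [15] showed, for a fixed finite set of occasions, that nonlinear terms help when observations are missing at random.
- Combining a growing number of moment conditions goes back to Chamberlain [3] and Newey [12], and the test is of the type introduced by Hansen [5].
- Our weights are balancing weights in the sense of Zubizarreta [25]. Hirshberg and Wager [6] showed that such weights can be efficient without smoothness of the design.
- The random signs in our lower bound come from Ritov and Bickel [13] and Robins and Ritov [14], who used such mixtures to rule out rates of convergence. Here they determine a finite constant. For the related gap between estimating functions and information bounds, see Amari and Kawanabe [1].

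The difficulty specific to panel counts is that no subject is observed completely, and that two subjects may never share a visit time. What replaces smoothness is that probabilities of the form $P\{\mathbb N(t_1)\ge k_1,\dots,\mathbb N(t_r)\ge k_r\}$ are distribution functions in $(t_1,\dots,t_r)$.

Section 2 defines the variance bounds and the estimator. Section 3 states the main results, and Section 4 works out two examples. The proofs are in Section 5. They rely on a general theorem on combining estimating equations and on a lemma on balancing weights, which are proved in Sections 6 and 7.

## 2. Two classes of estimating functions and an estimator

Let $H$ be the law of $Z$, $G_s$ the law of $T$ given $S=s$, and $F_z$ the law of $\mathbb N$ given $Z=z$.

*Linear estimating functions.* A *weight* is a vector $w=(w_1(D),\dots,w_K(D))$ with $E\sum_jw_j^2<\infty$ that vanishes whenever $K$ exceeds some constant. It is *balanced* if $E\sum_jw_jq(T_j)=0$ for all bounded measurable $q$. For balanced $w$ put

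$$\psi_w=\sum_{j=1}^Kw_j\{e^{-\beta_0^TZ}\mathbb N(T_j)-\Lambda_0(T_j)\},\qquad c(w)=E\sum_{j=1}^Kw_j\Lambda_0(T_j)Z .$$

The function $\sum_jw_je^{-\beta^TZ}\mathbb N(T_j)$ does not involve $\Lambda_0$. Its mean vanishes at $\beta_0$ and has gradient $-c(w)$ there.

*Augmentations.* An *augmentation* is a function $\phi(D,x)$ of the design and a counting path $x$ with the following properties. For some integers $L$ and $M$, it vanishes when $K>L$ and depends on $x$ only through $x(T_1)\wedge M,\dots,x(T_K)\wedge M$. Moreover $E\sup_x\phi(D,x)^2<\infty$, and for $H$-almost every $z$,

$$\int\phi(z,t,x)\,dG_{S(z)}(t)=0\qquad\text{for every path }x.\tag{2.1}$$

Thus $\phi=\phi(D,\mathbb N)$ is observable and has mean zero whatever the law of $\mathbb N$.

For a Borel set $A$ of values of $S$, define the symmetric matrix $V_A$ by

$$a^TV_Aa=\inf E(\psi_w+\phi)^2,\qquad a\in\mathbb R^d.\tag{2.2}$$

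The infimum is over balanced $w$ with $c(w)=a$ and augmentations $\phi$ that vanish when $S\notin A$. Under the conditions of Section 3 the linear map $c$ is onto $\mathbb R^d$, so (2.2) is a finite quadratic form. We write

- $V^{lin}$ when $A$ is empty;
- $V^*$ when $A$ is the whole space;
- $V$ when $A$ is the set of atoms of the law of $S$.

Then $V^*\le V\le V^{lin}$. Also $V=V^*$ if $S$ is discrete, and $V=V^{lin}$ if $S$ has no atoms.

*The estimator.* Put $m=\lfloor n^{2/3}\rfloor$, $B=\lfloor n/m\rfloor$ and $p=\lceil\log n\rceil$. Given finitely many points $u_a\in\mathbb R^r$ with marks $g_a\in\{0,1\}$, the *balanced marks* $\hat w_a$ minimize $\sum_a(w_a-g_a)^2$ subject to

$$\max_a|w_a|\le1,\qquad \sup_{y\in\mathbb R^r}\Big|\sum_aw_a1\{u_a\ge y\}\Big|\le m^{1/8}.\tag{2.3}$$

Inequalities between vectors are coordinatewise. For $r=0$ the indicators equal one.

For $J=(j_1,\dots,j_r)\in\{1,\dots,K\}^r$ write $T_J=(T_{j_1},\dots,T_{j_r})$. An *elementary mark* $g(T,J)$ is the indicator that $K$ and $J$ take given values and that $T$ lies in a given box with rational corners. Elementary marks $g(D,j)$ are defined in the same way, with a box for $(Z,T)$. From a batch of $m$ subjects we form two types of statistics.

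*Type I.* Choose an integer $L$ and an elementary mark $g(D,j)$. Balance the marks $g(D_i,j)$ at the points $T_{ij}$ of the subjects with $K_i\le L$, and put

$$U(\beta)=m^{-1}\sum_{i,j}\hat w_{ij}\,e^{-\beta^TZ_i}\mathbb N_i(T_{ij}).$$

*Type II.* Choose $L$, an integer $r\ge0$, a vector $k$ of $r$ positive integers, the indicator $b(Z)$ of a rational box, and an elementary mark $g(T,J)$. Group the subjects by their value of $S$, and give weight zero to groups with fewer than $m/p$ members. Within each remaining group, balance the marks $g(T_i,J)$ at the points $T_{iJ}$ of the subjects with $K_i\le L$. Put

$$U(\beta)=m^{-1}\sum_{i,J}\hat w_{iJ}\,b(Z_i)\,1\{\mathbb N_i(T_{iJ})\ge k\},$$

which does not depend on $\beta$.

There are countably many such statistics. List them once and for all, with repetitions if necessary, so that in the $l$th statistic a subject has at most $l$ points. Let $\mathcal R\subset\mathbb R^d$ be compact and convex. The estimator is computed as follows.

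S1. Form $B$ disjoint batches of $m$ subjects. Let $U^{(i)}(\beta)\in\mathbb R^p$ be the vector of the first $p$ statistics for batch $i$, plus an independent $N(0,(mp)^{-1}\mathrm{Id})$ vector. Let $\bar U$ be the average of the $U^{(i)}$.

S2. Let $\check\beta_n$ minimize $\sum_{l\le p}2^{-l}\bar U_l(\beta)^2$ over $\mathcal R$. Put $\hat\Sigma=(m/B)\sum_iU^{(i)}(\check\beta_n)^{\otimes2}$, and let $\hat C$ be the $p\times d$ matrix $-\nabla\bar U(\check\beta_n)$.

S3. Let $\hat\beta_n$ minimize $n\bar U(\beta)^T\hat\Sigma^{-1}\bar U(\beta)$ over $\mathcal R$. Let $\hat\chi_n^2$ be the minimum value, and put $\hat V_n=(\hat C^T\hat\Sigma^{-1}\hat C)^{-1}$.

A singular matrix that has to be inverted is replaced by the identity. The vanishing noise in S1 acts as a ridge penalty. No estimate of $\Lambda_0$ is needed.

## 3. Asymptotic theory: results

Let $\mathcal P$ be the set of all laws of $(Z,T,\mathbb N)$ that satisfy (1.1) with a regression parameter in $\mathcal R$, satisfy (1.2), and satisfy the following two conditions. The estimator does not use the positive constants $z_0$ and $C_0$.

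C1. $|Z|\le z_0$ almost surely.

C2. $E\{\mathbb N(\tau)^4|Z\}\le C_0$ almost surely.

We fix $P\in\mathcal P$, with parameters $(\beta_0,\Lambda_0)$, and assume that:

C3. $\beta_0$ is an interior point of $\mathcal R$.

C4. There are no vector $a\ne0$ and measurable function $q$ such that, almost surely, $a^TZ=q(T_j)$ for all $j$ with $\Lambda_0(T_j)>0$.

We write $\beta(Q)$ for the regression parameter of $Q\in\mathcal P$, and $\|Q-P\|$ for the total variation distance. Throughout, $\zeta$ is a standard normal vector in $\mathbb R^d$. The loss $\ell\ge0$ is bounded and continuous, with convex symmetric sublevel sets. The matrix $V$ is evaluated at $P$.

**THEOREM 3.1.** *Suppose that C3 and C4 hold. Let the data be drawn from $P_n\in\mathcal P$, where $\|P_n-P\|\to0$ at an arbitrary rate. Then*

$$\sqrt n\,\hat V_n^{-1/2}\{\hat\beta_n-\beta(P_n)\}\to_dN(0,\mathrm{Id}),\qquad \hat V_n\le V+o_p(1)\,\mathrm{Id},$$

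*and*

$$\limsup_{n\to\infty}E\ell\big(\sqrt n\{\hat\beta_n-\beta(P_n)\}\big)\le E\ell(V^{1/2}\zeta).$$

**THEOREM 3.2.** *Suppose that C3 and C4 hold. For every sequence of possibly randomized estimators $\tilde\beta_n$ and every $\delta>0$,*

$$\liminf_{n\to\infty}\ \sup_{Q\in\mathcal P:\,\|Q-P\|<\delta}E_Q\ell\big(\sqrt n\{\tilde\beta_n-\beta(Q)\}\big)\ge E\ell(V^{1/2}\zeta).$$

Together the two theorems give the local asymptotic minimax risk, in the sense of Hájek [4]:

$$\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \inf_{\tilde\beta_n}\ \sup_{Q\in\mathcal P:\,\|Q-P\|<\delta}E_Q\ell\big(\sqrt n\{\tilde\beta_n-\beta(Q)\}\big)=E\ell(V^{1/2}\zeta).$$

The estimator $\hat\beta_n$ attains this risk at every $P$ satisfying C3 and C4.

REMARK 3.1. Condition C4 is an identifiability condition, and it follows from conditions C2, C7 and C8 of [21]. In contrast with the asymptotic normality results of [21], $K$ may be unbounded and have no moments. Visits may be arbitrarily close, and their distribution may be singular. The function $\Lambda_0$ may have jumps or flat stretches.

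We next compare $V$ with the classical *information bound*. By this we mean the supremum of the Cramér–Rao bounds for $a^T\beta$, based on $X$, over parametric submodels of $\mathcal P$ with $dP_\theta/dP=1+\theta^Ts+O(|\theta|^2)$ uniformly and $s$ bounded. Let $\mathcal E_L$ be the set of schedules with $K\le L$ and $T_j-T_{j-1}\ge1/L$ for all $j$, where $T_0=0$. For this comparison only, we use:

C5. $P(T\in\mathcal E_L)=1$ for some $L$.

C6. Given $Z$, the process $\mathbb N$ is simple and has a stochastic intensity lying between two positive constants. Condition C2 holds with a constant smaller than $C_0$.

**THEOREM 3.3.** *Under C3 and C4 the information bound is at most $a^TV^*a$. If C5 and C6 also hold, it equals $a^TV^*a$, whatever the function $S$. If in addition $S$ is discrete, then under $P$*

$$\sqrt n(\hat\beta_n-\beta_0)\to_dN(0,V^*),\qquad\hat V_n\to_pV^* .$$

REMARK 3.2. Take $S=Z$, as in [21]. For discrete covariates $\hat\beta_n$ is then efficient in the classical sense. If $Z$ has a continuously distributed component, the minimax variance is $V^{lin}$. So no estimator attains the information bound locally uniformly where $V^*\ne V^{lin}$.

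Now suppose that visits are known to be independent of $Z$. This knowledge does not change the information bound in Theorem 3.3. It nevertheless lowers the minimax variance from $V^{lin}$ to $V^*$, and Section 4 shows that the ratio of the two is unbounded.

**THEOREM 3.4.** *Consider the test that rejects when $\hat\chi_n^2$ exceeds the $1-\alpha$ quantile of the $\chi^2_{p-d}$ distribution. Under the conditions of Theorem 3.1 its rejection probability tends to $\alpha$.*

*Its rejection probability tends to one under every fixed law that satisfies (1.2), C1 and C2, and for which there are no $\beta\in\mathcal R$ and measurable $q$ with $E\{\mathbb N(T_j)|D\}=e^{\beta^TZ}q(T_j)$ for all $j$, almost surely.*

REMARK 3.3. The choices of $m$ and $p$, and the ordering of the statistics, were made to keep the proofs simple. We make no claim about their performance in small samples. We also do not treat models that impose a given degree of smoothness on $G_s$ as a function of $s$.

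## 4. Examples

In both scenarios $d=1$, $\operatorname{Var}Z=1$, $\beta_0=0$, and $Z$, $T$, $\mathbb N$ are independent. Put $\tilde Z=Z-EZ$.

SCENARIO 1 (*Mixed Poisson processes*). Given a frailty $\xi$ with mean one, variance $\sigma^2>0$ and finite fourth moment, let $\mathbb N$ be Poisson with mean function $\xi\Lambda_0$. Suppose that $\Lambda_0>0$ on $(0,\tau]$ and that $K\ge1$ is bounded. Suppose also that there is no function $q$ with $\Lambda_0(T_K)=q(T_j)$ for all $j$, almost surely. This holds for the visit scheme in the simulations of [21]. We claim that

$$V^*=V^{lin}\quad\text{if and only if $\xi$ has a gamma distribution.}$$

Put $v=\Lambda_0(T_K)$, $e=\{\mathbb N(T_K)-v\}/(1+\sigma^2v)$ and $s=\tilde Ze$. Then $s$ has the form $\psi_w$. Since $\operatorname{Cov}\{e,\mathbb N(T_j)|D\}=\Lambda_0(T_j)$, we have $E(\psi_ws)=c(w)$ for every balanced $w$. By the Cauchy–Schwarz inequality,

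$$1/V^{lin}=Es^2=E\{v/(1+\sigma^2v)\},$$

and $V^*=V^{lin}$ exactly when $s$ is orthogonal to all augmentations. If $\xi$ is gamma, then $e=E(\xi-1|X)/\sigma^2$, and orthogonality follows from (2.1).

Conversely, suppose that orthogonality holds. Apply it to $\phi=\tilde Z\sum_jw_j(T)1\{x(T_j)=i\}$ with $w$ balanced. This shows that

$$E[e\,1\{\mathbb N(T_j)=i\}|T]=p_i\,\frac{i-\lambda m_i+v(m_i-1)}{1+\sigma^2v}$$

is a function of $T_j$ alone (see Lemma 5.1). Here $\lambda=\Lambda_0(T_j)$, while $p_i$ is the probability that the count at time $T_j$ equals $i$ and $m_i$ is the mean of $\xi$ given that count.

A ratio of affine functions of $v$ that takes the same value twice is constant. Hence for some $\lambda>0$ and all $i$ we have $m_i=(1+\sigma^2i)/(1+\sigma^2\lambda)$. Since $m_i=(i+1)p_{i+1}/(\lambda p_i)$, the sequence $(p_i)$ is negative binomial, and therefore $\xi$ is gamma. This last step is a classical characterization (Johnson [11]).

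SCENARIO 2 (*An unbounded gain*). Let $T=(1,2)$ with probability $\pi$ and $T=(1)$ otherwise. Let $\mathbb N(1)$ be uniform on $\{0,1,2\}$, and let $\mathbb N(2)=k+1\{\mathbb N(1)=1\}$ for an integer $k\ge2$. The two counts are uncorrelated, with means $1$ and $k+1/3$ and variances $2/3$ and $2/9$. The Cauchy–Schwarz inequality gives

$$1/V^{lin}=\{3+\pi(3k+1)^2\}/2 .$$

Now put $\gamma=3(3k+1)/2$, and take $w_1=3\tilde Z/2$, $w_2=\gamma\tilde Z/\pi$ and

$$\phi=\gamma\tilde Z\,(1-1\{K=2\}/\pi)\,(1\{x(1)=1\}-1/3).$$

Then $c(w)=E(\psi_w+\phi)^2=\{3+(3k+1)^2\}/2$. With $\pi=(3k+1)^{-2}$ it follows that

$$V^{lin}/V^*\ge\{3+(3k+1)^2\}/4\to\infty\qquad\text{as }k\to\infty .$$

## 5. Asymptotic theory: proofs

The letter $C$ denotes constants that may change from line to line. For $y\in((0,\tau]\cup\{\infty\})^r$, let $[y]$ be the path $t\mapsto\sum_l1\{y_l\le t\}$. Let $0$ be the path without events. We call $f(D,j)$ a *function of the visit time* on a set $\mathcal E$ of schedules if, for some $q$, we have $f(D,j)=q(T_j)$ for all $j$, almost surely on $\{T\in\mathcal E\}$.

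**LEMMA 5.1.** *Let $f$ be bounded, and let $K$ be bounded on $\mathcal E$. If $E\sum_jw_jf(D,j)=0$ for all balanced $w$ vanishing off $\mathcal E$, then $f$ is a function of the visit time on $\mathcal E$. If $f$ is a function of the visit time on every $\mathcal E_L$, then it is one on the set of all schedules.*

PROOF. For the first claim take $w_j=1_{\mathcal E}\{f(D,j)-\bar f(T_j)\}$, where $\bar f$ is the $L_2$ projection of $f$ on functions of the visit time. This gives $E\sum_jw_j^2=0$.

For the second, the measures $\mu_L=E1_{\mathcal E_L}\sum_j\delta_{T_j}$ increase with $L$, and the corresponding functions satisfy $q_{L+1}=q_L$ $\mu_L$-almost everywhere. So they can be patched into one function. $\square$

Applying the lemma to $f=\Lambda_0(T_j)a^TZ$ and using C4 shows that $c$ is onto $\mathbb R^d$. Also, the vectors $a$ for which $a^TZ$ is a function of the visit time on $\mathcal E_L$ form a subspace that decreases with $L$. By C4 and the lemma, this subspace is $\{0\}$ for all large $L$.

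**PROOF OF THEOREM 3.1.** We check conditions A1–A4 of Theorem 6.1 and then bound the limiting variance. Write $(\beta_n,\Lambda_n)$ for the parameters of $P_n$.

By C2, expectations of bounded multiples of $\mathbb N(\tau)$ and $\mathbb N(\tau)^2$ under $P_n$ converge to those under $P$, uniformly in the multiplier. If $\beta'$ is a limit point of $\beta_n$, it follows that $E_P\{e^{-\beta'^TZ}\mathbb N(\tau)|Z\}$ is constant. So $\beta'=\beta_0$ by C4. Thus $\beta_n\to\beta_0$, and $\Lambda_n\to\Lambda_0$ uniformly.

*Size and bias.* Consider the $l$th statistic at $\beta_n$. Condition on the $D_i$ if it has type I, and on the $(S_i,T_i)$ if it has type II. The weights are then fixed and the subjects are independent. The quantity multiplying a weight has conditional mean

$$\Lambda_n(u)=\int1\{u\ge y\}\,d\Lambda_n(y)\qquad\text{or}\qquad\mu_n(s,u)=E_{P_n}[b(Z)1\{u\ge Y\}|S=s],$$

respectively. Here $u$ is the location of the point, and $Y$ is the vector of the $k_1$th, …, $k_r$th event times. Both functions are mixtures of the indicators in (2.3) with bounded total mass, and there are at most $p$ groups. Therefore, apart from the added noise,

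$$\sqrt m\,U_l(\beta_n)=m^{-1/2}\sum_{i=1}^m\xi_i+R,\qquad|R|\le Cp\,m^{-3/8},\tag{5.1}$$

where the $\xi_i$ are conditionally independent and centered, with conditional fourth moments at most $Cl^4$.

This gives the fourth moment bound in A1. The first bound in A1 follows from C1 and C2, and the last from the added noise. The bias of each coordinate is $O(p\,m^{-7/8})=O(p\,n^{-7/12})$, which gives A2.

*Limits.* Fix $l$. For type I, Lemma 7.1 gives

$$m^{-1}E\sum(\hat w-w)^2\to0,\tag{5.2}$$

where the sum is over all points in the batch and $w_j=1\{K\le L\}\{g(D,j)-\bar g(T_j)\}$. The function $\bar g$ is the projection of $g$, under $P$, on functions of the location.

For type II, (5.2) holds with $w_J=1\{K\le L\}\{g(T,J)-\bar g_S(T_J)\}$ when $S$ is an atom under $P$, and $w_J=0$ otherwise. Here $\bar g_s$ is the projection under $G_s$. To see this, fix a finite set $A_1$ of atoms. Their groups are retained with probability tending to one, and Lemma 7.1 applies to each of them. Any other subject with a nonzero $\hat w$ or $w$ has, almost surely, a value of $S$ that is an atom under $P_n$ or $P$. The $P_n$-probability of such a value is at most

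$$P(S\text{ is an atom outside }A_1)+\|P_n-P\|,$$

which can be made arbitrarily small.

By (5.2), replacing $\hat w$ by $w$ in the $\xi_i$ changes (5.1) by $o(1)$ in $L_2$. The resulting summands are i.i.d. and centered. Also $\mu_n(s,\cdot)$ converges uniformly for each atom $s$. Hence A3 holds with $\sigma_{ll'}=E_P\psi_l\psi_{l'}$, where for type I

$$\psi_l=\psi_w,\qquad c_l=c(w),\qquad u_l(\beta)=E_P\sum_jw_je^{-\beta^TZ}\mathbb N(T_j).$$

For type II we have $c_l=0$, $u_l=0$ and

$$\psi_l=\chi-E_P(\chi|S,T),\qquad\chi=b(Z)\sum_Jw_J1\{\mathbb N(T_J)\ge k\}.$$

*Identification.* For each $L$, the elementary marks span a dense subspace of the weights supported on $\{K\le L\}$. The map $g\mapsto g-\bar g$ is the orthogonal projection on the balanced ones. So every balanced $w$ is an $L_2$ limit of linear combinations of the type I weights with a fixed $L$. The map $w\mapsto(\psi_w,c(w))$ is continuous by C2. In particular the $c_l$ span $\mathbb R^d$.

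If $u_l(\beta)=0$ for all $l$, then Lemma 5.1 shows that $e^{(\beta_0-\beta)^TZ}\Lambda_0(T_j)$ is a function of the visit time. Then $\beta=\beta_0$ by C4. This proves A4.

*The limiting variance.* It remains to show that the matrix $V_\infty$ of Theorem 6.1 satisfies $V_\infty\le V$. Let $\phi$ be an augmentation that vanishes unless $S$ is an atom. Subtracting $E(\phi|S,T)$ does not increase $E(\psi_w+\phi)^2$. In view of the density just proved, it therefore suffices to show that $\phi-E(\phi|S,T)$ is in the closed span of the $\psi_l$ of type II. (A small error in the constraint $c(w)=a$ is removed by adding small multiples of $d$ fixed functions of type I.) By dominated convergence and linearity we may assume that $\phi$ vanishes unless $S=s$, a single atom.

Regard $\phi(D,[y])$ as a function of $y\in((0,\tau]\cup\{\infty\})^M$. In each coordinate it lies in the span of $1,1\{y\le T_1\},\dots,1\{y\le T_K\}$. Hence

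$$\phi(D,[y])=\sum_k\sum_Jw_{k,J}(D)\,1\{T_J\ge y_k\}.\tag{5.3}$$

Here $k=(k_1<\dots<k_r)$ runs over the subsets of $\{1,\dots,M\}$, including the empty one, $y_k=(y_{k_1},\dots,y_{k_r})$, and $J\in\{1,\dots,K\}^r$. The coefficients are finite linear combinations of values of $\phi$, so they are square integrable.

Set the coordinates of $y$ outside $k$ equal to $\infty$ and use (2.1). Induction on $r$ shows that, for almost every $z$ with $S(z)=s$,

$$\int\sum_Jw_{k,J}(z,t)\,1\{t_J\ge y\}\,dG_s(t)=0\qquad\text{for all }y\in(0,\tau]^r .$$

Orthants determine finite signed measures, so $w_k(z,\cdot)$ is orthogonal to every function of $t_J$. Given $S=s$, the variables $Z$ and $T$ are independent. Therefore $w_k$ is an $L_2$ limit of linear combinations of products $b(Z)\{g(T,J)-\bar g_s(T_J)\}$, with $g$ elementary and $b\in L_2(H)$ vanishing off $\{S=s\}$. Each such $b$ is a limit in $L_2(H)$ of linear combinations of indicators of rational boxes.

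Finally, let $y$ in (5.3) be the first $M$ event times of $\mathbb N$. The indicators become $1\{\mathbb N(T_J)\ge k\}$. So $\phi$ is in the closed span of the functions $\chi$, as required.

Theorem 6.1 now gives the first two assertions. It also shows that $\sqrt n(\hat\beta_n-\beta_n)$ is asymptotically $N(0,V_n)$, with deterministic $V_n\le V+o(1)\mathrm{Id}$. The risk bound follows from Anderson's lemma ([18], Lemma 8.5). $\square$

For the lower bound we first compute an efficient score at well-behaved laws. Let $\lambda_r$ be the image of Lebesgue measure on $(0,\tau]^r$ under $y\mapsto[y]$, and let $\lambda_0=\delta_0$. Call $P'\in\mathcal P$, with parameters $(\beta_0,\Lambda')$, *regular* if the following hold:

- $T\in\mathcal E_L$ almost surely, for some $L$;
- no $a^TZ$ with $a\ne0$ is a function of the visit time;
- C2 holds with a constant smaller than $C_0$;
- there are constants $\varepsilon_r>0$ with $F'_z\ge\varepsilon_r\lambda_r$ for all $r\ge0$ and almost all $z$.

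Primes refer to $P'$, and $\|\cdot\|'$ is the norm of $L_2(P')$.

Fix a set $A$ of values of $S$. Let $\Omega$ be the linear span of the following signed measures $\omega(D,\cdot)$ on paths:

$$e^{\beta_0^TZ}\int(\delta_{[y]}-\delta_0)\,q(y)\,dy,\qquad y\in(0,\tau],\tag{5.4}$$

$$f(D)\int\Big\{\delta_{[y]}-\sum_{l=1}^r\delta_{[y_l]}+(r-1)\delta_0\Big\}q(y)\,dy,\qquad y\in(0,\tau]^r,\ r\ge2.\tag{5.5}$$

Here $f(D)$ is either $b(Z)$ or $b(Z)g(S,T)1\{S\notin A\}$, with $E'(g|S)=0$. The functions $q$, $b$ and $g$ are bounded. These measures have total mass zero and bounded densities with respect to $F'_Z$. The measures (5.5) have mean function zero.

For $\omega_1,\dots,\omega_d\in\Omega$ and small $\theta\in\mathbb R^d$, define $Q_\theta$ as follows. The design $D$ has the same law as under $P'$, and given $D$ the process $\mathbb N$ has law

$$e^{\theta^TZ}\Big\{F'_Z+\sum_l\theta_l\,\omega_l(D,\cdot)\Big\}+(1-e^{\theta^TZ})\,\delta_0 .\tag{5.6}$$

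This is a probability measure. It satisfies C2, and its mean function has the form (1.1) with regression parameter $\beta_0+\theta$. It may depend on $T$, so $Q_\theta$ need not belong to $\mathcal P$.

The density of $X$ relative to $P'$ is $1+\theta^Ts+O(|\theta|^2)$ uniformly, with bounded score $s=s_0+(s_{\omega_l})_{l\le d}$. For square integrable $\psi(X)=\psi(D,\mathbb N)$,

$$E'(\psi s_0)=E'[Z\{\psi(D,\mathbb N)-\psi(D,0)\}],\qquad E'(\psi s_\omega)=E'\int\psi(D,x)\,\omega(D,dx).$$

Let $\tilde s$ be $s_0$ minus its projection on the closure of $\{s_\omega:\omega\in\Omega\}$, and put $I_A=E'\tilde s^{\otimes2}$. The $\omega_l$ can be chosen so that the Fisher information of $Q_\theta$ at $\theta=0$ is arbitrarily close to $I_A$.

**LEMMA 5.2.** *Let $P'$ be regular. Then $I_A$ is nonsingular. For each $a\in\mathbb R^d$, the function $\psi=a^TI_A^{-1}\tilde s$ has a representation*

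$$\psi(D,x)=\psi(D,0)+\sum_jw_je^{-\beta_0^TZ}x(T_j)+\phi(D,x)\tag{5.7}$$

*with the following properties under $P'$. The weight $w$ is balanced, $c'(w)=a$, and*

$$E'\sum_jw_j^2\le C\,\|\psi\|'^2/(\varepsilon_0\wedge\varepsilon_1),\tag{5.8}$$

*where $C$ depends only on $L$, $\beta_0$ and $z_0$. For every $M$, the function $\phi(D,x\wedge M)$ is an augmentation that vanishes when $S\notin A$.*

PROOF. Let $w$ be any balanced weight, and form $\psi_w$ under $P'$. It is orthogonal to the scores from (5.4) by balance. It is orthogonal to the scores from (5.5) because those measures annihilate affine functions of the path. Moreover $E'(\psi_ws_0)=c'(w)$, which ranges over $\mathbb R^d$ by Lemma 5.1, since $\Lambda'>0$ on $(0,\tau]$. Hence $I_A$ is nonsingular.

Given $D$, a vector of counts with last entry $r$ has probability at least $\varepsilon_rL^{-r}$. So $\psi(D,x)$ is defined for every path $x$, and $E'\sup_x\psi(D,x\wedge M)^2<\infty$. Define $w$ by

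$$e^{-\beta_0^TZ}\sum_{j\ge i}w_j=\psi(D,[T_i])-\psi(D,0),\qquad i=1,\dots,K,$$

and define $\phi$ by (5.7). Then (5.8) holds, and $\phi$ vanishes on paths with at most one event.

Orthogonality of $\psi$ to the scores from (5.4) gives $E'\sum_jw_j1\{T_j\ge y\}=0$ for almost every $y\in(0,\tau]$. By left continuity this holds for every such $y$, so $w$ is balanced.

Orthogonality to the scores from (5.5) gives

$$E'\int f(D)\,\phi(D,[y])\,q(y)\,dy=0 .$$

Taking $f=b(Z)$ yields $\int\phi(z,t,[y])\,dG'_{S(z)}(t)=0$ for almost every $(z,y)$. The integrand is continuous under coordinatewise increasing limits in $y$. By dominated convergence, for almost every $z$ the identity holds for all $y$ and all $r$. This is (2.1).

On $\{S\notin A\}$ the admissible $f$ span a dense set of functions of $D$. There $\phi(D,[y])=0$ for almost every $y$, and hence $\phi=0$.

Finally, $a=E'(\psi s_0)=c'(w)+E'(Z\phi)$. The last term vanishes by Fubini's theorem and (2.1). $\square$

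**PROOF OF THEOREM 3.2.** Let $A$ be the set of atoms of $S$.

*Step 1: a regular law near $P$.* Fix $L$ so large that $P(T\notin\mathcal E_L)<\delta/4$ and that no $a^TZ$ with $a\ne0$ is a function of the visit time on $\mathcal E_L$. Obtain $G'_s$ from $G_s$ by replacing each schedule outside $\mathcal E_L$ by the empty schedule. Keep $H$ unchanged.

For small $\varepsilon>0$ let $M=\lceil1/\varepsilon\rceil$, and let $F_z^M$ be the law of $\mathbb N\wedge M$ given $Z=z$. Put

$$F'_z=(1-\varepsilon)F_z^M+\varepsilon\,\Pi_z,$$

where $\Pi_z$ is the Poisson process with mean function

$$t\mapsto\rho\,e^{\beta_0^Tz}t+(1-\varepsilon)\varepsilon^{-1}E[\{\mathbb N(t)-M\}_+|Z=z].$$

The second term is at most $C_0\varepsilon^2$. We fix $\rho>0$ so small that $\Pi_z$ has fourth moment at most $C_0/2$ for all small $\varepsilon$.

The resulting law $P'$ is in $\mathcal P$, with parameters $\beta_0$ and $\Lambda'(t)=(1-\varepsilon)\Lambda_0(t)+\varepsilon\rho t$. It is regular, with $\varepsilon_0\wedge\varepsilon_1\ge\varepsilon/C$. For small $\varepsilon$ we have $\|P'-P\|<\delta/2$. Constants below may depend on $L$ and $P$, but not on $\varepsilon$.

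*Step 2: comparison of $I_A^{-1}$ with $V$.* Take $\psi$, $w$ and $\phi$ from Lemma 5.2, and set $w$ and $\phi$ equal to zero off $\mathcal E_L$. Since $\phi$ vanishes on the empty schedule, $w$ is balanced and $\phi(D,x\wedge M)$ is an augmentation under $P$ as well. So is

$$\tilde\phi(D,x)=\phi(D,x\wedge M)-E_P\{\phi(D,\mathbb N\wedge M)|D\},$$

which vanishes when $S\notin A$. By (5.7), $\psi_w+\tilde\phi$ is obtained by centering

$$1_{\mathcal E_L}\psi(D,\mathbb N\wedge M)+\sum_jw_je^{-\beta_0^TZ}\{\mathbb N(T_j)-M\}_+$$

at its conditional mean given $D$ under $P$.

The first term has $L_2(P)$ norm at most $(1-\varepsilon)^{-1/2}\|\psi\|'$. By (5.8) and C2, the second has norm at most $C\varepsilon^{-1/2}M^{-1}\|\psi\|'$. Therefore

$$\{c(w)^TVc(w)\}^{1/2}\le(1+C\sqrt\varepsilon)\|\psi\|' .$$

Also, by (5.8),

$$|a-(1-\varepsilon)c(w)|=\varepsilon\rho\,\Big|E\sum_jw_jT_jZ\Big|\le C\sqrt\varepsilon\,\|\psi\|' .$$

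Since $\|\psi\|'^2=a^TI_A^{-1}a$ and $a$ is arbitrary, we conclude that

$$V\le(1+C\sqrt\varepsilon)^2I_A^{-1}.\tag{5.9}$$

*Step 3: $Q_\theta^n$ is a limit of mixtures from the model.* Fix $\omega_1,\dots,\omega_d$. Write the part of $\sum_l\theta_l\omega_l$ that depends on $T$ as

$$\sum_{i=1}^k\theta_{l(i)}\,g_i(S,T)\,\sigma_i(Z,\cdot).$$

Here $|g_i|\le1$ and $E'(g_i|S)=0$. Each $\sigma_i$ has mass zero and mean function zero, and vanishes when $S\in A$.

The law of $S$ has no atoms outside $A$. So we can split the complement of $A$ into $R$ cells, each of probability at most $1/R$. Let $e_1(s),\dots,e_k(s)$ be independent symmetric random signs that are constant on cells and independent between cells. Set them equal to zero on $A$.

Fix $\eta>0$ with $k\eta<\min(1,\delta/4)$. Define $P_{\theta,e}$ by giving the schedule the conditional law

$$\Big\{1+\eta\sum_ie_i(s)g_i(s,t)\Big\}\,dG'_s(t),$$

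and by replacing $g_i(S,T)$ with $e_i(S)/\eta$ in (5.6). The law of $\mathbb N$ given $D$ now depends on $Z$ only. For $\theta$ in a neighborhood of zero that does not depend on $R$ or $e$, we have

$$P_{\theta,e}\in\mathcal P,\qquad\beta(P_{\theta,e})=\beta_0+\theta,\qquad\|P_{\theta,e}-P\|<\delta .$$

For $s\notin A$, the average over the signs of $\{1+\eta\sum_{i'}e_{i'}g_{i'}\}e_i/\eta$ is $g_i$, and that of $1+\eta\sum_{i'}e_{i'}g_{i'}$ is one. Hence the average of $P_{\theta,e}$ is $Q_\theta$.

Given $Z_1,\dots,Z_n$ with no two of the $S_i$ in the same cell, the signs used by different subjects are independent. It follows that the average of $P_{\theta,e}^n$ is within $n^2/R$ of $Q_\theta^n$ in total variation. Let $R\to\infty$ with $n$ fixed. Then the supremum in Theorem 3.2 is at least

$$E_{Q_\theta}\ell\big(\sqrt n(\tilde\beta_n-\beta_0-\theta)\big)$$

for every $n$ and every $\theta$ in a fixed neighborhood of zero.

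The family $Q_\theta$ is differentiable in quadratic mean, with nonsingular information $I$, say. The local asymptotic minimax theorem ([18], Theorem 8.11) states that the lower limit of the supremum of these risks is at least $E\ell(I^{-1/2}\zeta)$. Let $I\to I_A$, apply (5.9) and Anderson's lemma, and let $\varepsilon\to0$. $\square$

**PROOF OF THEOREM 3.3.** Let $w$ be balanced and let $\phi$ be an augmentation. Subtracting $E(\phi|D)$ gives another augmentation and does not increase $E(\psi_w+\phi)^2$. So assume that $E(\phi|D)=0$.

Along a submodel $P_\theta$, the quantities $\beta(P_\theta)-\beta_0$ and $\sup_t|\Lambda_\theta(t)-\Lambda_0(t)|$ are $O(|\theta|)$. By balance,

$$E_\theta\psi_w=c(w)^T\{\beta(P_\theta)-\beta_0\}+O(|\theta|^2).$$

The function $\phi$ integrates to zero under $G$ and under $F$ separately. Hence

$$E_\theta\phi=\int\phi\;d(G_\theta-G)\,d(F_\theta-F)\,dH_\theta=O(|\theta|^2).$$

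Thus the covariance of $\psi_w+\phi$ with the score is the derivative of $c(w)^T\beta(P_\theta)$. The Cauchy–Schwarz inequality gives the first claim.

Under C4–C6 the law $P$ is itself regular. Apply Lemma 5.2 with $P'=P$ and $A$ the whole space. The families $Q_\theta$ then lie in $\mathcal P$, so the information bound is at least $a^TI_A^{-1}a$.

By C6, given $D$ and the path up to the $M$th event, the probability of no further event is at least $1/C$. Therefore

$$E[\phi(D,\mathbb N\wedge M)^2;\mathbb N(\tau)\ge M]\le C\,E[\phi(D,\mathbb N)^2;\mathbb N(\tau)=M]\to0 .$$

So $\phi(D,\mathbb N\wedge M)\to\phi(D,\mathbb N)$ in $L_2$. Centering (5.7) given $D$, we obtain $a^TV^*a\le E\psi^2=a^TI_A^{-1}a$. This proves the second claim.

Finally, let $S$ be discrete, so that $V=V^*$. By Theorem 6.1, every subsequence has a further subsequence along which $\hat V_n\to_pV'$ under $P$, for a constant matrix $V'\le V^*$. By contiguity the same holds under $Q_{h/\sqrt n}$ for each $h$. By Theorem 3.1, $\hat\beta_n$ is then regular along this subsequence, with limit $N(0,V')$. The convolution theorem ([18], Theorem 8.8) gives $V'\ge I_A^{-1}\ge V^*$. Hence $V'=V^*$. $\square$

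**PROOF OF THEOREM 3.4.** The first claim follows from Theorem 6.1.

Under an alternative as described, the first bound in A1 still holds, and so does (5.2). So $\bar U_l\to_pu_l$ uniformly on $\mathcal R$ for each $l$ of type I. Apply Lemma 5.1 to $e^{-\beta^TZ}E\{\mathbb N(T_j)|D\}$. It shows that for every $\beta\in\mathcal R$ some $u_l(\beta)$ is nonzero.

By compactness, $\inf_\beta|\bar U(\beta)|$ is bounded away from zero in probability. Since $\|\hat\Sigma\|=O_p(mp^3)$, the statistic $\hat\chi_n^2$ is at least of order $n^{1/3}/p^3$. The critical value is $O(p)$. $\square$

## 6. A general theorem on combining estimating equations

Let $m$, $B$ and $p$ be as in Section 2. For each $n$, let $U^{(1)},\dots,U^{(B)}$ be independent copies of a random twice continuously differentiable map $U:\mathcal R\to\mathbb R^p$, whose law may depend on $n$. Define $\hat\beta_n$, $\hat V_n$ and $\hat\chi_n^2$ by S2 and S3. Let $\beta_n\to\beta_0$, an interior point of $\mathcal R$. Put

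$$\Sigma_n=m\operatorname{Cov}U(\beta_n),\qquad C_n=-E\nabla U(\beta_n).$$

We assume:

A1. For all $l\le p$, we have $E\sup_\beta(|U_l|+|\nabla U_l|+|\nabla^2U_l|)^2\le Cl^2$ and $m^2EU_l(\beta_n)^4\le Cl^4$. Moreover $\Sigma_n\ge p^{-1}\mathrm{Id}$.

A2. $|EU(\beta_n)|=O(n^{-1/2-\eta})$ for some $\eta>0$.

A3. For fixed $l$, $l'$ and $\beta$, we have $EU_l(\beta)\to u_l(\beta)$ and $(\Sigma_n)_{ll'}\to\sigma_{ll'}$, and the $l$th row of $C_n$ tends to $c_l^T$.

A4. The $c_l$ span $\mathbb R^d$, and the $u_l$ have no common zero other than $\beta_0$.

Define $V_\infty$ by letting $a^TV_\infty a$ be the infimum of $\sum\gamma_l\gamma_{l'}\sigma_{ll'}$ over finitely supported sequences $\gamma$ with $\sum\gamma_lc_l=a$.

**THEOREM 6.1.** *Suppose that A1–A4 hold, and put $V_n=(C_n^T\Sigma_n^{-1}C_n)^{-1}$. Then $V_n\le V_\infty+o(1)\mathrm{Id}$ and $\hat V_n-V_n\to_p0$. Both*

$$\sqrt n\,V_n^{-1/2}(\hat\beta_n-\beta_n)\qquad\text{and}\qquad\sqrt n\,\hat V_n^{-1/2}(\hat\beta_n-\beta_n)$$

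*converge in distribution to $N(0,\mathrm{Id})$. The Kolmogorov distance between the law of $\hat\chi_n^2$ and $\chi^2_{p-d}$ tends to zero.*

PROOF. Call a quantity *moderate* if it is $O_p(p^C)$ for some $C$, and *negligible* if it is $O_p(n^{-c})$ for some $c>0$. The product of a moderate and a negligible quantity is negligible. By A1, A3 and A4, the matrices $\Sigma_n$, $\Sigma_n^{-1}$, $C_n$, $V_n$ and $V_n^{-1}$ are moderate.

For fixed $l$, Chebyshev's inequality and the derivative bound in A1 give $\bar U_l\to_pu_l$ uniformly on $\mathcal R$. Also $\bar U_l(\beta_n)=O_p(n^{-1/2})$.

Suppose that $b_n\in\mathcal R$ satisfies $\bar U_l(b_n)=O_p(r_n)$ for each fixed $l$, where $n^{-1/2}\le r_n\to0$. Then $b_n\to_p\beta_0$ by A4 and compactness. A Taylor expansion of $d$ coordinates with linearly independent $c_l$ then gives

$$b_n-\beta_n=O_p(r_n).\tag{6.1}$$

Since $E\sum_l2^{-l}\bar U_l(\beta_n)^2=O(1/n)$, this applies to $\check\beta_n$ with $r_n=n^{-1/2}$.

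Thus $\sqrt m\,|\check\beta_n-\beta_n|$ and $B^{-1/2}$ are both $O_p(n^{-1/6})$. By A1, A2 and Chebyshev's inequality, $\hat\Sigma-\Sigma_n$ and $\hat C-C_n$ are negligible. So are $\hat\Sigma^{-1/2}-\Sigma_n^{-1/2}$, $\hat V_n-V_n$ and $\hat V_n^{-1/2}-V_n^{-1/2}$.

The criterion in S3 is moderate at $\beta_n$, and hence at $\hat\beta_n$. So $\sqrt n\,\bar U(\hat\beta_n)$ is moderate, and by (6.1) so is $\hat h=\sqrt n(\hat\beta_n-\beta_n)$. Put

$$\zeta_n=\sqrt{mB}\,\Sigma_n^{-1/2}(\bar U-E\bar U)(\beta_n),\qquad W_n=\Sigma_n^{-1/2}C_n,\qquad h_n=V_nW_n^T\zeta_n .$$

For moderate $h$, Taylor's theorem, A2 and the relation $n/(mB)=1+O(n^{-1/3})$ give

$$\sqrt n\,\hat\Sigma^{-1/2}\bar U(\beta_n+h/\sqrt n)=\zeta_n-W_nh+\text{negligible}.$$

The criterion at $\beta_n+h/\sqrt n$ is therefore

$$|\zeta_n-W_nh_n|^2+|W_n(h-h_n)|^2+\text{negligible}.$$

The vector $h_n$ is moderate, and $\beta_n+h_n/\sqrt n\in\mathcal R$ with probability tending to one. Comparing the criterion at $\hat h$ and $h_n$ shows that $\hat h-h_n$ and $\hat\chi_n^2-|\zeta_n-W_nh_n|^2$ are negligible.

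We use the following result of Bentkus [2]. Let $Y_1,\dots,Y_B$ be i.i.d. in $\mathbb R^p$, with mean zero and identity covariance. Then on convex sets the law of $B^{-1/2}\sum Y_i$ differs from the standard normal law by at most $400p^{1/4}E|Y_1|^3/\sqrt B$. For $\zeta_n$ this bound tends to zero by A1.

Now $V_n^{-1/2}h_n=V_n^{1/2}W_n^T\zeta_n$, and the matrix $V_n^{1/2}W_n^T$ has orthonormal rows. Also $\zeta_n-W_nh_n$ is the orthogonal projection of $\zeta_n$ on a fixed subspace of dimension $p-d$. The $\chi^2_{p-d}$ densities are uniformly bounded once $p-d\ge2$. The distributional claims follow.

Finally, $a^TV_na=\min\{\gamma^T\Sigma_n\gamma:C_n^T\gamma=a\}$. A finitely supported $\gamma$ with $\sum\gamma_lc_l=a$ becomes feasible after $d$ fixed coordinates are changed by $o(1)$. Hence $\limsup a^TV_na\le a^TV_\infty a$ for every $a$. $\square$

## 7. A technical lemma

Fix $r\ge0$ and $L\ge1$. Suppose that a subject carries a random list, possibly empty, of at most $L$ pairs $(u_j,g_j)\in\mathbb R^r\times\{0,1\}$. For a law $Q$ of this list, let $\nu_Q=E_Q\sum_j\delta_{u_j}$. Let $\bar g_Q:\mathbb R^r\to[0,1]$ be a density of $E_Q\sum_jg_j\delta_{u_j}$ with respect to $\nu_Q$. Put $w_j^Q=g_j-\bar g_Q(u_j)$, so that

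$$E_Q\sum_jw_j^Qf(u_j)=0\qquad\text{for all bounded measurable }f.\tag{7.1}$$

**LEMMA 7.1.** *Let $m=m_n\to\infty$ subjects be drawn independently from $Q_n$, where $\|Q_n-Q\|\to0$. Let $\hat w$ be the balanced marks, defined by (2.3), for the pooled list. Then*

$$m^{-1}E\sum_a(\hat w_a-w_a^Q)^2\to0 .$$

PROOF. Write $w^n=w^{Q_n}$ and $\nu_n=\nu_{Q_n}$. Norms and inner products below are sums over the pooled list. We first construct a vector $w^\circ$ that satisfies (2.3) with probability tending to one and is close to $w^n$.

Cut each coordinate axis at no more than $m$ points, so that the open intervals between them have marginal $\nu_n$-mass at most $L/m$. Order these points and intervals as the leaves of a binary tree of depth $q=O(\log m)$. Call a product of $r$ nodes, one from each tree, a *box*.

There are $O(m^r)$ boxes, and each point lies in $(q+1)^r$ of them. Each orthant $\{u\ge y\}$ is a disjoint union of at most $(q+1)^r$ boxes and a remainder. The remainder is contained in $r$ coordinate strips, each over one of the open intervals.

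Call a box *heavy* if its $\nu_n$-mass exceeds $m^{-9/10}$. The span $\mathcal V$ of the indicators of the heavy boxes has dimension at most $L(q+1)^rm^{9/10}=o(m)$. By Chernoff's bound, with probability tending to one, each of the other boxes and each of the strips contains at most $2m^{1/10}$ sample points.

Let $w^\circ$ minimize $\|w-w^n\|_1$ subject to $\max_a|w_a|\le1$ and $\sum_aw_af(u_a)=0$ for all $f\in\mathcal V$. On the event just described, the sum of $w^\circ$ over any orthant is at most $2m^{1/10}\{(q+1)^r+r\}$ in absolute value. So $w^\circ$ satisfies (2.3) for large $m$.

Let $\kappa(x)=\max\{-1,\min(x,1)\}$. Linear programming duality gives

$$\|w^\circ-w^n\|_1=\sup_{f\in\mathcal V}\sum_a\min_{|v|\le1}\{|v-w_a^n|+vf(u_a)\}\le\sup_{f\in\mathcal V}\sum_aw_a^n\,\kappa(f(u_a)).$$

For the inequality, take $v=w_a^n$ if $|f(u_a)|\le1$, and $v=-\operatorname{sign}f(u_a)$ otherwise.

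By (7.1), each subject's contribution to the last sum has mean zero. The class $\kappa\circ\mathcal V$ is bounded and VC-subgraph, with index at most $\dim\mathcal V+2$ ([19], Lemmas 2.6.15 and 2.6.18). Apply the maximal inequality for such classes ([19], Theorems 2.6.7 and 2.14.1) to each of the $L$ positions in the list. This yields

$$E\|w^\circ-w^n\|_1\le CL\sqrt{m(\dim\mathcal V+1)}=o(m).$$

Next put $e=\bar g_{Q_n}-\bar g_Q$. Using (7.1) for both laws,

$$E_{Q_n}\sum_je(u_j)^2=(E_{Q_n}-E_Q)\sum_jw_j^Qe(u_j)\le2L\|Q_n-Q\|\to0 .$$

Hence $\|w^\circ-w^Q\|_1=o_p(m)$.

Given $\eta>0$, choose a finite linear combination $f$ of orthant indicators with $\int|\bar g_Q-f|\,d\nu_Q<\eta$. The vector $\hat w$ is the Euclidean projection of $g=w^Q+\bar g_Q(u)$ on the convex set (2.3). So whenever $w^\circ$ belongs to that set,

$$\|w^\circ-\hat w\|_2^2\le\langle w^\circ-g,\,w^\circ-\hat w\rangle\le2\|w^\circ-w^Q\|_1+2\|\bar g_Q(u)-f(u)\|_1+C_f\,m^{1/8}.$$

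The right side is at most $2\eta m+o_p(m)$. Since $\eta$ is arbitrary and all the weights are bounded, the lemma follows. $\square$

## References

[1] Amari, S. and Kawanabe, M. (1997). Information geometry of estimating functions in semi-parametric statistical models. *Bernoulli* **3** 29–54.

[2] Bentkus, V. (2003). On the dependence of the Berry–Esseen bound on dimension. *J. Statist. Plann. Inference* **113** 385–402.

[3] Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. *J. Econometrics* **34** 305–334.

[4] Hájek, J. (1972). Local asymptotic minimax and admissibility in estimation. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **1** 175–194.

[5] Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. *Econometrica* **50** 1029–1054.

[6] Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. *Ann. Statist.* **49** 3206–3227.

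[7] Hu, X. J., Sun, J. and Wei, L. J. (2003). Regression parameter estimation from panel counts. *Scand. J. Statist.* **30** 25–43.

[8] Hua, L. and Zhang, Y. (2012). Spline-based semiparametric projected generalized estimating equation method for panel count data. *Biostatistics* **13** 440–454.

[9] Hua, L., Zhang, Y. and Tu, W. (2014). A spline-based semiparametric sieve likelihood method for over-dispersed panel count data. *Canad. J. Statist.* **42** 217–245.

[10] Huang, J. Z., Zhang, L. and Zhou, L. (2007). Efficient estimation in marginal partially linear models for longitudinal/clustered data using splines. *Scand. J. Statist.* **34** 451–477.

[11] Johnson, N. L. (1957). Uniqueness of a result in the theory of accident proneness. *Biometrika* **44** 530–531.

[12] Newey, W. K. (1988). Adaptive estimation of regression models via moment restrictions. *J. Econometrics* **38** 301–339.

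[13] Ritov, Y. and Bickel, P. J. (1990). Achieving information bounds in non and semiparametric models. *Ann. Statist.* **18** 925–938.

[14] Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Stat. Med.* **16** 285–319.

[15] Robins, J. M. and Rotnitzky, A. (1995). Semiparametric efficiency in multivariate regression models with missing data. *J. Amer. Statist. Assoc.* **90** 122–129.

[16] Sun, D., Guo, Y., Li, Y., Tu, W. and Sun, J. (2026). A robust approach for regression analysis of panel count data with time-varying covariates. arXiv:2611.33607.

[17] Sun, J. and Wei, L. J. (2000). Regression analysis of panel count data with covariate-dependent observation and censoring times. *J. R. Stat. Soc. Ser. B* **62** 293–302.

[18] van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

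[19] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

[20] Wang, N., Carroll, R. J. and Lin, X. (2005). Efficient semiparametric marginal estimation for longitudinal/clustered data. *J. Amer. Statist. Assoc.* **100** 147–157.

[21] Wellner, J. A. and Zhang, Y. (2007). Two likelihood-based semiparametric estimation methods for panel count data with covariates. *Ann. Statist.* **35** 2106–2142.

[22] Wellner, J. A., Zhang, Y. and Liu, H. (2004). A semiparametric regression model for panel count data: When do pseudo-likelihood estimators become badly inefficient? In *Proceedings of the Second Seattle Symposium in Biostatistics* 143–174. Springer, New York.

[23] Zeng, D. and Lin, D. Y. (2021). Maximum likelihood estimation for semiparametric regression models with panel count data. *Biometrika* **108** 947–963.

[24] Zhang, Y. (2002). A semiparametric pseudolikelihood estimation method for panel count data. *Biometrika* **89** 39–48.

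[25] Zubizarreta, J. R. (2015). Stable weights that balance covariates for estimation with incomplete outcome data. *J. Amer. Statist. Assoc.* **110** 910–922.
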